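\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\gm}{{\rm gm}}
\newcommand{\un}{{\rm un}}
\newcommand{\mot}{{\rm mot}}
\newcommand{\aug}{{\rm aug}}
\newcommand{\id}{{\rm id}}
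\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DMT}{DMT}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\MAT}{MAT}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Unipotent motives and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic $\pi_1$, Tate motive, bar construction, smash-nilpotence}
\subjclass[2020]{Primary 14C15, 19E15; Secondary 14F35, 14F42}

\begin{abstract}
Let $X$ be a smooth geometrically connected scheme over an arbitrary field $k$, with a rational or tangential base-point. We show that the unipotent motives over $X$ are the representations of the motivic loop group of $X$ in Voevodsky's category $\DM_\gm(k)$, and that the geometric part of the Tannaka group of Tate motives over $X$ is the Tate hull of this loop group. This extends a theorem of Esnault and Levine, which requires the motive of $X$ to be Tate and $X$ to satisfy the Beilinson-Soul\'e vanishing conjectures. We assume neither.
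\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

P. Deligne and A. Goncharov \cite{DG} lifted the unipotent fundamental group of a punctured projective line $X$ over a number field $k$, studied in \cite{Del} through its realizations, to a motivic group scheme $\pi_1^\mot(X,x)$. They proposed the representations of this group as a definition of mixed Tate motives over $X$, and asked how this definition compares with the one coming from Voevodsky's theory \cite[4.19, 4.22]{DG}.

H. Esnault and M. Levine \cite{EL} gave the following answer. Let $X$ be smooth and geometrically connected over a field $k$ which admits resolution of singularities, and take $x\in X(k)$. Suppose that
\begin{enumerate}
\item[(a)] $X$ satisfies the Beilinson-Soul\'e vanishing conjectures;
\item[(b)] the cohomological motive $h(X)$ lies in the triangulated category $\DMT(k)$ of Tate motives.
\end{enumerate}
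By (a), the categories $\DMT(X)$ and $\DMT(k)$ have Tannakian hearts $\MT(X)$ and $\MT(k)$, whose Tannaka groups fit in an exact sequence
\[
1\to K\to G(\MT(X))\to G(\MT(k))\to 1 .
\]
The point $x$ splits this sequence and makes $K$ a group scheme $K_x$ in $\MT(k)$. Then \cite[theorem~6.6.1]{EL} states that $K_x\cong\pi_1^\mot(X,x)$.

Both hypotheses are restrictive. Condition (a) is open for $X=\Spec\C$, and condition (b) excludes every curve of positive genus. In this article we prove a form of the theorem which holds for all $X$ and $k$.

The two groups have unconditional versions. The motive $h(X)$ is a commutative algebra in the $\infty$-category $\DM(k)$ of motives with rational coefficients. By a {\em base-point} we mean an augmentation $x:h(X)\to\one$. A rational point gives a base-point, and so does a tangential base-point, by S. Tur-Dorvault \cite{TD}. The {\em motivic loop group}
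\[
\Omega_xX:=\Spec(\one\otimes_{h(X)}\one)
\]
is an affine group in $\DM(k)$. For a rational point, its algebra of functions is the motive of the cosimplicial loop space used in \cite{DG,EL}, and under (a) and (b) one obtains $\pi_1^\mot(X,x)$ from it by taking $H^0$. On the other side, the tensor automorphisms of $x^*:\DMT(X)\to\DMT(k)$ relative to $\DMT(k)$ form an affine group $\K_x$, the {\em derived kernel}. It is a {\em Tate group}, meaning that its algebra of functions is an ind-Tate motive.

Let $\DM^\un(X)$ be the thick subcategory of $\DM(X)$ generated by the pull-backs of the objects of $\DM_\gm(k)$. We call its objects {\em unipotent motives}. Our main results are the following (see theorems~\ref{thm:Rep}, \ref{thm:Hull} and \ref{thm:Classical}, which allow a regular base in place of $k$).

\begin{IntroThm}\label{thm:A}
Let $k$ be a field, let $X$ be a smooth geometrically connected $k$-scheme and let $x$ be a base-point. Taking the fiber at $x$ gives equivalences of tensor categories
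\[
\DM^\un(X)\simeq\Rep(\Omega_xX;\DM_\gm(k)),\qquad
\DMT(X)\simeq\Rep(\Omega_xX;\DMT(k)),
\]
where $\Rep(G;\sD)$ is the category of representations of $G$ on objects of $\sD$.
\end{IntroThm}

\begin{IntroThm}\label{thm:B}
Under the same assumptions, $\K_x$ is the Tate hull of $\Omega_xX$: there is a homomorphism $\rho:\Omega_xX\to\K_x$ which is universal among homomorphisms to Tate groups. It is an isomorphism if and only if $h(X)$ is a Tate motive.

If $X$ satisfies {\rm (a)}, then $K_x\cong\Spec H^0(\sO(\K_x))$, this is the universal affine group scheme in $\MT(k)$ which receives a homomorphism from $\Omega_xX$, and
\[
\MT(X)\simeq\Rep(\Omega_xX;\MT(k)).
\]
\end{IntroThm}

When (a) and (b) both hold, theorem~\ref{thm:B} gives back the isomorphism of Esnault and Levine, and extends it to tangential base-points. Theorem~\ref{thm:A} shows that the motivic cohomology of $X$ is the group cohomology of $\Omega_xX$. It also shows that a unipotent motive is zero, or is Tate, as soon as its fiber at $x$ is (corollary~\ref{cor:Fiber}).

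Derived groups of this kind have been studied by several authors. M. Spitzweck \cite{Sp} describes $\DMT(X)$, without (a), by a pro-derived group scheme built from the motivic cohomology of $X$. The algebra $h(X)$ and its loop group appear in the work of I. Dan-Cohen and T. Schlank \cite{DS} and of I. Iwanari \cite{Iw}, and the bar-cobar formalism for its modules is developed in \cite{DH}. The closest result to ours that we know is Iwanari's version of the homotopy exact sequence for curves \cite{Iw}. For the motivic Galois groups attached to the Betti realization over a subfield of $\C$, the geometric part is described by J. Ayoub \cite{Ay} and E. Jacobsen \cite{Ja}. Those results do not give theorem~\ref{thm:A}, since the Betti realization is not known to be conservative.

The main point of the proof is the convergence of an Eilenberg-Moore tower. Write $A=h(X)$ and let $I$ be the augmentation ideal. One recovers $A$ from its loop group exactly when $\varprojlim_nI^{\otimes_An}=0$. Under (b) this is automatic, because the Tate twists in $I^{\otimes_An}$ tend to infinity. In general one has neither this filtration nor a motivic $t$-structure. We use instead the weights of M. Bondarko \cite{Bon}, for which $A$ has weights $\ge0$ because $X$ is smooth. The objects $I^{\otimes_An}$ need not have growing weights, but we show that the transition maps factor through objects of arbitrarily large weight. The reason is that the multiplication $I^{\otimes m}\to A$ vanishes for large $m$. For projective $X$ with a rational point, this is C. Voisin's theorem on modified diagonals \cite{Voi2}. In general we deduce it from the smash-nilpotence theorem of V. Voevodsky and Voisin \cite{Voe,Voi1}. The passage from nilpotence to convergence is modeled on the theory of nilpotent completion of connective spectra \cite{Bou}. A second weight argument shows that every representation is an iterated extension of trivial ones.

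Two natural statements remain unproved. First, for $k\subset\C$ and $X$ satisfying (a), one expects $K_x$ to be a quotient of the unipotent completion of $\pi_1(X(\C),x)$, compatibly with weights. Since $H^1(X,\Q(n))=H^1(k,\Q(n))\oplus\Hom(K_x,\Q(n))$, this would give $H^1(X,\Q(n))=H^1(k,\Q(n))$ for $n\ge2$, which is Beilinson's rigidity conjecture for $X$. Second, we do not treat dualizable motives over $X$ which are not unipotent. An analog of theorem~\ref{thm:A} for these would imply that Schur-finiteness of motives is constant in smooth projective families.

\section{Motives over a base}

All motives have rational coefficients. We use the language of $\infty$-categories \cite{HTT,HA}. Thus an algebra is an $E_\infty$-algebra, a tensor functor is a symmetric monoidal functor, and limits, colimits and relative tensor products are derived. We write $\Map$ for mapping spaces, $\Hom$ for $\pi_0\Map$, and $\langle\sH\rangle$ for the thick subcategory generated by a class of objects $\sH$.

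\subsection{The categories}
Let $T$ be a separated noetherian scheme of finite dimension, and let $\Sm/T$ be the category of smooth separated $T$-schemes of finite type. We write $\DM(T)$ for the category of Beilinson motives of Cisinski and D\'eglise \cite[section~14]{CD}. For $T$ excellent and regular it agrees with the category of motives with transfers \cite[theorem~16.1.4]{CD}. We use the following facts from \cite[sections~2.4, 4.4 and 14]{CD}; see also \cite{EK} for imperfect fields.

\begin{enumerate}
\item[(M1)] $\DM(T)$ is a stable presentably symmetric monoidal category, with compact generators $M(Y)(q)$ for $Y\in\Sm/T$ and $q\in\Z$. One has $M(Y\times_TY')=M(Y)\otimes M(Y')$. A morphism $f$ gives a tensor functor $f^*$, compatible with $M(-)$, with right adjoint $f_*$. For $f:Y\to T$ in $\Sm/T$, the functor $f^*$ has a left adjoint $f_\sharp$, which satisfies the projection formula, and $f_\sharp\one=M(Y)$. We set $h(Y):=f_*\one$. This is an algebra, with underlying motive $M(Y)^\vee$.
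\item[(M2)] For a closed immersion $i$ with open complement $j$, there is a distinguished triangle $j_\sharp j^*\to\id\to i_*i^*$. The Hom groups between compact objects are continuous for filtered limits of schemes with affine transition maps. Pull-back along an algebraic extension of fields is faithful on compact objects.
\item[(M3)] For $T$ regular, $H^i(T,\Q(q)):=\Hom(\one,\Q(q)[i])$ equals $K_{2q-i}(T)^{(q)}_\Q$. It vanishes if $i>2q$ or $q<0$. If $T$ is also connected, then $H^*(T,\Q(0))=\Q$, in degree $0$.
\item[(M4)] If $Y$ is smooth and proper over $T$, of relative dimension $d$, then $M(Y)$ is dualizable and $M(Y)\cong h(Y)(d)[2d]$. A {\em Chow motive} is a summand of a finite sum of motives $M(Y)(q)[2q]$ with $Y$ smooth and proper. Over a field $k$, the category $\DM_\gm(k)$ of compact objects is the thick subcategory generated by the Chow motives.
\end{enumerate}

From now on, $S$ is a connected, regular, excellent, separated noetherian scheme of finite dimension.

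\begin{definition}
A scheme $p:X\to S$ in $\Sm/S$ is {\em admissible} if its fibers are non-empty and geometrically connected, and $M(X)$ is dualizable. A {\em base-point} of $X$ is a map of algebras $x:h(X)\to\one$.
\end{definition}

By (M4), every geometrically connected $X\in\Sm/k$ is admissible over the field $k$. Over a general base, the Gysin triangles show that $M(X)$ is dualizable if $X$ is the complement of a relative strict normal crossing divisor in a smooth proper $S$-scheme.

\subsection{Chow weights}
\begin{definition}
Let $\sP_n\subset\DM(S)$ be the smallest full subcategory which is closed under colimits and extensions and contains $h(Y)(q)[2q+n]$ for all $q\in\Z$ and all $Y\in\Sm/S$ with $M(Y)$ dualizable.
\end{definition}

The category $\sP_n$ is closed under summands, and $\sP_{n+1}=\sP_n[1]\subset\sP_n$. By (M4), Chow motives lie in $\sP_0$.

\begin{lemma}\label{lem:P}
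1. If $A$ is an algebra in $\sP_0$, and $N\in\sP_m$ and $N'\in\sP_n$ are $A$-modules, then $N\otimes_AN'\in\sP_{m+n}$. In particular, $\sP_m\otimes\sP_n\subset\sP_{m+n}$.

2. Let $P$ be a Chow motive, or a motive $M(Z)(r)[2r]$ with $Z\in\Sm/S$. Then $\Hom(P[i],N)=0$ for $N\in\sP_n$ and $i<n$.
\end{lemma}

\begin{proof}
For $A=\one$, (1) follows from the isomorphism $h(Y)\otimes h(Y')\cong h(Y\times_SY')$ for dualizable motives. In general, $N\otimes_AN'$ is a colimit of the objects $N\otimes A^{\otimes j}\otimes N'$.

For (2) we may take $P=M(Z)(r)[2r]$. Since $P$ is compact, the objects $N$ with $\Hom(P[i],N)=0$ for all $i<n$ form a class closed under colimits and extensions. For $N=h(Y)(q)[2q+n]$, the group in question is $H^{2(q-r)+n-i}(Z\times_SY,\Q(q-r))$, which vanishes by (M3).
\end{proof}

In particular, $\Hom(P,P'[i])=0$ for Chow motives $P,P'$ and $i>0$. Bondarko's theorem on categories generated by such objects \cite[theorem~4.3.2, proposition~5.2.2 and section~1.5]{Bon} therefore gives the following.

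\begin{proposition}\label{prop:Cells}
Let $\sH$ be a class of Chow motives, closed under finite sums and summands. Every $V\in\langle\sH\rangle$ has a finite filtration
\[
0=V_{a-1}\to V_a\to\cdots\to V_b=V
\]
in which the cone of $V_{i-1}\to V_i$ lies in $\sH[i]$.
\end{proposition}

\subsection{Tate motives}
Let $\sT=\sT(S)$ be the localizing subcategory of $\DM(S)$ generated by the $\Q(q)$, and let $\DMT(S)$ be its subcategory of compact objects. Let $\sW_n$, resp.\ $\sW^n$, be the localizing subcategory generated by the $\Q(-j)$ with $j\le n$, resp.\ $j\ge n$. Clearly $\sW^m\otimes\sW^n\subset\sW^{m+n}$.

By (M3), there are no non-zero maps from $\sW_n$ to $\sW^{n+1}$. As in \cite{Le}, each $N\in\sT$ therefore lies in a functorial triangle
\[
W_nN\to N\to W^{>n}N,\qquad W_nN\in\sW_n,\quad W^{>n}N\in\sW^{n+1}.
\]
The functor $W_n$ preserves colimits and each $\sW^m$, and $N=\varinjlim_nW_nN$. For $N\in\DMT(S)$ this filtration is finite, and its $n$th graded piece is a finite sum of shifts of $\Q(-n)$.

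\begin{lemma}\label{lem:Tower}
Limits being taken in $\DM(S)$, the following hold for each $c\in\Z$.

1. A tower $(F_n)$ with $F_n\in\sW^{c+n}$ has limit $0$. In particular, $\bigcap_n\sW^n=0$.

2. Let $(T_n)_{n\ge0}$ be a tower with $T_0=0$ and $\fib(T_{n+1}\to T_n)\in\sW^{c+n}$ for all $n$. Then $\varprojlim_nT_n\in\sW^c$.
\end{lemma}

\begin{proof}
By (M3), $\Hom(M(Z)(q)[i],N)=0$ for $N\in\sW^n$ and $n>-q$. Together with (M1), this gives (1).

In (2), each $T_n$ lies in $\sW^c$. For fixed $j$, the tower $(W_jT_n)_n$ is eventually constant, with value $U_j\in\sW^c$. The object $U:=\varinjlim_jU_j$ lies in $\sW^c$ and maps to the tower $(T_n)$. The fiber of $U\to T_n$ is the colimit over $j$ of the fibers of $U_j\to W_jT_n$. Each of these has the form $W_j\fib(T_m\to T_n)$ with $m\ge n$, so lies in $\sW^{c+n}$. By (1), $U\cong\varprojlim_nT_n$.
\end{proof}

\section{Nilpotence}

\subsection{Smash-nilpotent maps}
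A map $\theta:\one\to N$ is {\em smash-nilpotent} if $\theta^{\otimes m}=0$ for some $m\ge1$. For projective $Y$, the next lemma is a case of the theorem of \cite{Voe,Voi1}.

\begin{lemma}\label{lem:Points}
Let $F$ be a field, let $Y\in\Sm/F$ be geometrically connected, and take $y,z\in Y(F)$. Then $y-z:\one\to M(Y)$ is smash-nilpotent.
\end{lemma}

\begin{proof}
By (M2) we may assume that $F$ is algebraically closed, and we may assume $y\ne z$. There is an irreducible curve in $Y$ through $y$ and $z$ \cite[section~6]{Mu}. After normalizing it and removing a point, we may assume that $Y$ is the complement of $r\ge1$ points in a smooth projective connected curve $\bar Y$ of genus $g$.

The map $y-z$ factors through the fiber $\tilde M$ of $M(Y)\to\one$. Write $M(\bar Y)=\one\oplus M_1\oplus\Q(1)[2]$. In the Gysin triangle $M(Y)\to M(\bar Y)\to\Q(1)[2]^{r}$, the last summand of $M(\bar Y)$ maps diagonally. This gives a triangle
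\[
\Q(1)[1]^{r-1}\to\tilde M\to M_1 .
\]
Thus $\Sym^n\tilde M$ has a finite filtration with graded pieces $\Sym^i(\Q(1)[1]^{r-1})\otimes\Sym^{n-i}M_1$ (see \cite{Gu}). The first factor vanishes for $i\ge r$, and the second for $n-i>2g$ \cite[theorem~4.2]{Ki}. Hence $\Sym^n\tilde M=0$ for $n=2g+r$. The map $(y-z)^{\otimes n}:\one\to\tilde M^{\otimes n}$ is invariant under the symmetric group, so it factors through $\Sym^n\tilde M$.
\end{proof}

We spread this out by the argument used for tensor nilpotence of perfect complexes \cite{Th}.

\begin{lemma}\label{lem:Spread}
Let $T$ be a separated noetherian scheme of finite dimension, and let $\theta:\one\to N$ be a map of compact objects of $\DM(T)$. If the pull-back of $\theta$ to each point of $T$ is smash-nilpotent, then so is $\theta$.
\end{lemma}

\begin{proof}
By (M2) we may assume that $T$ is reduced. By noetherian induction we may assume the result for all proper closed subschemes. Continuity at a generic point gives a non-empty open $j:U\to T$ and an $a$ with $j^*\theta^{\otimes a}=0$. If $i$ is the inclusion of the complement, then $i^*\theta^{\otimes b}=0$ for some $b$.

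By the localization triangle, $\theta^{\otimes b}$ factors through $E:=j_\sharp j^*N^{\otimes b}$. Therefore $\theta^{\otimes(a+b)}$ factors through the map $\theta^{\otimes a}\otimes\id_E$. By the projection formula this map is $j_\sharp(j^*\theta^{\otimes a}\otimes\id)=0$.
\end{proof}

\subsection{The augmentation ideal}
\begin{proposition}\label{prop:Nilp}
Let $X$ be admissible over $S$, with base-point $x$. Let $A=h(X)$ and $I=\fib(x:A\to\one)$. For some $m\ge1$, the multiplication $I^{\otimes m}\to A$ is the zero map in $\DM(S)$.
\end{proposition}

\begin{proof}
Let $f:T=X\times_SX\to S$ be the structure map. The $T$-scheme $X\times_ST$ has two tautological sections. Let $\theta:\one\to f^*M(X)$ be their difference. By lemmas~\ref{lem:Points} and \ref{lem:Spread}, $\theta^{\otimes m}=0$ for some $m$.

By duality and adjunction, maps $\one\to f^*M(X)^{\otimes n}$ correspond to maps $A^{\otimes n}\to f_*\one=A\otimes A$. Tensor products of maps correspond to products in the algebra $A\otimes A$, and $\theta$ corresponds to $d:=p_1^*-p_2^*:A\to A\otimes A$. So the $m$-fold product of $d$ is zero. Since $\id\otimes x:A\otimes A\to A$ is a map of algebras, the $m$-fold product of $(\id\otimes x)\circ d$ is zero as well. But $(\id\otimes x)\circ d=\id_A-u\circ x$, where $u$ is the unit, and this restricts on $I$ to the inclusion $I\to A$.
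\end{proof}

\begin{remark}
Rational coefficients are needed here. For $X=\Spec\Q[t,t^{-1}]$ and $x=1$, the multiplication is the symbol $\{t,\ldots,t\}$. With integral coefficients, its value at $t=-1$ is non-zero for every $m$.
\end{remark}

\section{Affine groups in motives}
This section fixes the formalism of the bar and cobar constructions, which is standard; compare \cite{Sp,Iw,DH}.

\subsection{Groups and representations}
An {\em affine group} $G$ in $\DM(S)$ is a group object in the opposite of the category of algebras. Explicitly, it is a cosimplicial algebra $\sO(G^\bullet)$ with $\sO(G^0)=\one$, such that
\[
\sO(G^J)\otimes\sO(G^{J'})\to\sO(G^n)
\]
is an isomorphism whenever $[n]=J\cup J'$ and $J\cap J'$ has one element. Here $\sO(G^J)$ denotes the value on the ordered set $J$. We write $\sO(G):=\sO(G^1)$, so that $\sO(G^n)\cong\sO(G)^{\otimes n}$, and we let $\bar\sO(G)$ be the fiber of the counit $\sO(G)\to\one$. A homomorphism $G\to H$ is a map of cosimplicial algebras $\sO(H^\bullet)\to\sO(G^\bullet)$.

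The category of {\em representations} of $G$ is
\[
\Rep(G):=\varprojlim_{[n]}\Mod(\sO(G^n)).
\]
Its objects are the cosimplicial modules $V^\bullet$ whose structure maps become isomorphisms after extension of scalars. Sending $V^\bullet$ to its {\em underlying motive} $V=V^0$ is an exact conservative tensor functor. For $\sD\subset\DM(S)$, we let $\Rep(G;\sD)$ be the full subcategory of representations with $V\in\sD$.

Each motive $N$ carries a trivial representation $\sO(G^\bullet)\otimes N$. The right adjoint of this functor is $C^*(G,V):=\Tot V^\bullet$, and $C^*(G):=C^*(G,\one)$ is an augmented algebra.

We have $C^*(G,V)=\varprojlim_n\Tot_nV^\bullet$, with $\Tot_0V^\bullet=V$, and there are isomorphisms
\begin{equation}\label{eqn:Layers}
\fib(\Tot_nV^\bullet\to\Tot_{n-1}V^\bullet)\cong\bar\sO(G)^{\otimes n}\otimes V[-n],
\end{equation}
natural in $G$ and $V$. Indeed, the left side is the shift by $[-n]$ of the total fiber of the cube of codegeneracies with source $V^n$. Codegeneracies preserve the vertex $0$, so this cube is the corresponding cube for $\sO(G^\bullet)$, tensored with $V$. The cube for $\sO(G^\bullet)$ is the $n$-fold tensor power of the counit.

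\subsection{Loop groups}\label{subsec:Loop}
Let $A\to\one$ be an augmented algebra with augmentation ideal $I$. Its {\em loop group} $\Omega A$ is the \v Cech nerve $[n]\mapsto\one^{\otimes_A(n+1)}$. The algebra $\sO(\Omega A)=\one\otimes_A\one$ is the colimit of the simplicial bar construction $[j]\mapsto A^{\otimes j}$. By the skeletal filtration, $\bar\sO(\Omega A)$ has an exhaustive increasing filtration with
\begin{equation}\label{eqn:Bar}
\gr_j\bar\sO(\Omega A)\cong I^{\otimes j}[j],\qquad j\ge1 .
\end{equation}

For each affine group $G$ there is a natural equivalence
\begin{equation}\label{eqn:Adj}
\Map(G,\Omega A)\simeq\Map_\aug(A,C^*(G)).
\end{equation}
To see this, extend $\one^{\otimes_A(\bullet+1)}$ and $\sO(G^\bullet)$ by placing $A$ and $C^*(G)$ in degree $-1$. The second diagram is a limit diagram, so a map of cosimplicial algebras extends uniquely to degree $-1$. The first diagram is left Kan extended from degrees $\le0$, so the extended map amounts to a map from $A\to\one$ to $C^*(G)\to\one$.

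Taking $G=\Omega A$ gives a natural map $\eta_A:A\to C^*(\Omega A)$. Let $\epsilon:I\to A$ be the inclusion. By \cite[proposition~2.14]{MNN}, applied to the algebra $\one$ in $\Mod(A)$, the fibers of the maps $A\to\Tot_{n-1}\one^{\otimes_A(\bullet+1)}$ form the tower $(I^{\otimes_An})$, with transition maps $\epsilon\otimes_A\id$. Hence
\begin{equation}\label{eqn:Adams}
\fib(\eta_A)\cong\varprojlim_nI^{\otimes_An}.
\end{equation}

Extension of scalars defines an exact tensor functor
\[
\Phi_A:\Mod(A)\to\Rep(\Omega A).
\]
The underlying motive of $\Phi_A(M)$ is $\one\otimes_AM$, and $\Phi_A(A\otimes N)$ is the trivial representation on $N$.

\begin{lemma}\label{lem:FF}
If $\eta_A$ is an isomorphism, then $\Phi_A$ is fully faithful on the thick subcategory generated by the modules $A\otimes N$ with $N$ dualizable.
\end{lemma}

\begin{proof}
It suffices to consider maps from $A\otimes N$ to $A\otimes N'$, with $N$ and $N'$ dualizable. On these, $\Phi_A$ is the map $\Map(N,A\otimes N')\to\Map(N,C^*(\Omega A,N'))$. Since $-\otimes N'$ commutes with limits, $C^*(\Omega A,N')=C^*(\Omega A)\otimes N'$, and the map is induced by $\eta_A\otimes\id_{N'}$.
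\end{proof}

\section{Unipotent motives}
For the rest of the article, $p:X\to S$ is admissible, $x$ is a base-point, $A=h(X)$ and $I=\fib(x)$. The {\em motivic loop group} is $\Omega_xX:=\Omega A$.

If $x$ comes from a section of $p$, then $[j]\mapsto A^{\otimes j}=h(X^j)$ is the motive of the cosimplicial loop space of \cite{DG} and \cite[section~6.1]{EL}. See the appendix of \cite{Iw} for a comparison with the construction of \cite{DG}.

\subsection{The convergence theorem}
\begin{theorem}\label{thm:Conv}
The map $\eta_A:h(X)\to C^*(\Omega_xX)$ is an isomorphism.
\end{theorem}

\begin{proof}
Both $A$ and its summand $I$ lie in $\sP_0$. Let $\nu:A\otimes I\to I$ be the multiplication, a map of $A$-modules. As a map of motives it has a section, given by the unit. So its cone is a summand of $A\otimes I[1]$, and lies in $\sP_1$.

Take $m$ as in proposition~\ref{prop:Nilp}, and let $Q$ be the cone, in $\Mod(A)$, of
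\[
\nu^{\otimes_Am}:A\otimes I^{\otimes m}\to I^{\otimes_Am}.
\]
This map is a composition of $m$ maps of the form $\id\otimes_A\nu\otimes_A\id$. Their cones lie in $\sP_1$ by lemma~\ref{lem:P}(1), so $Q\in\sP_1$.

The composition of $\nu^{\otimes_Am}$ with $\epsilon^{\otimes_Am}:I^{\otimes_Am}\to A$ is the $A$-linear extension of the multiplication $I^{\otimes m}\to A$. It is therefore zero as a map of $A$-modules, and $\epsilon^{\otimes_Am}$ factors through $Q$ in $\Mod(A)$. It follows that the transition map $I^{\otimes_A(n+mr)}\to I^{\otimes_An}$ factors through
\[
Q^{\otimes_Ar}\otimes_AI^{\otimes_An}\in\sP_r .
\]

Now take $P=M(Z)(q)[2q]$ with $Z\in\Sm/S$, and $i\in\Z$. By lemma~\ref{lem:P}(2), this transition map induces zero on $\Hom(P[i],-)$ once $r>i$. So $\varprojlim$ and $\varprojlim^1$ vanish on each of the towers $\Hom(P[i],I^{\otimes_An})$. The Milnor sequence gives $\Hom(P[i],\varprojlim_nI^{\otimes_An})=0$ for all $P$ and $i$. By (M1) the limit is zero, and we conclude by \eqref{eqn:Adams}.
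\end{proof}

Combined with \eqref{eqn:Adj}, this shows that the loop group retains all of the augmented algebra $h(X)$.

\begin{corollary}
If $Y$ is a second admissible $S$-scheme, with base-point $y$, then
\[
\Map(\Omega_xX,\Omega_yY)\simeq\Map_\aug(h(Y),h(X)).
\]
\end{corollary}

\subsection{Motives as representations}\label{subsec:Rep}
The counit $p^*A\to\one$ defines a colimit preserving tensor functor
\[
\Mod(A)\to\DM(X),\qquad M\mapsto\one\otimes_{p^*A}p^*M,
\]
which sends $A\otimes N$ to $p^*N$. Since $M(X)$ is dualizable, the natural map $A\otimes N'\to p_*p^*N'$ is an isomorphism for every $N'$. Thus the functor is fully faithful on the modules $A\otimes N$. It sends the compact generators $A\otimes M(Z)(q)$ to compact objects, so it is fully faithful.

We use it to identify $\Mod(A)$ with the localizing subcategory of $\DM(X)$ generated by $p^*\DM(S)$. On this subcategory we define the {\em fiber at $x$} by $x^*M:=\one\otimes_AM$. If $x$ comes from a section, this is the pull-back along the section. The functor $\Phi_A$ equips $x^*M$ with an action of $\Omega_xX$.

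\begin{theorem}\label{thm:Rep}
For every class $\sH$ of Chow motives over $S$, the functor $\Phi_A$ restricts to an equivalence
\[
\langle p^*\sH\rangle\simeq\Rep(\Omega_xX;\langle\sH\rangle).
\]
\end{theorem}

\begin{proof}
We may assume that $\sH$ is closed under finite sums and summands. Write $G=\Omega_xX$. Since $x^*p^*=\id$, the functor takes values in $\Rep(G;\langle\sH\rangle)$. It is fully faithful by theorem~\ref{thm:Conv} and lemma~\ref{lem:FF}. Its essential image is therefore closed under shifts and cones, and it contains the trivial representations on objects of $\sH$.

Let $V^\bullet$ be a representation with $V\in\langle\sH\rangle$, and choose a filtration $0=V_{a-1}\to\cdots\to V_b=V$ as in proposition~\ref{prop:Cells}. We show by induction on $b-a$ that $V^\bullet$ lies in the essential image. If $b=a-1$, then $V=0$, so $V^\bullet=0$.

Otherwise, write $V_a=P[a]$ with $P\in\sH$, and let $f:P[a]\to V$ be the given map. We have $V\in\sP_a$, and $\bar\sO(G)\in\sP_1$ by \eqref{eqn:Bar}. By \eqref{eqn:Layers}, the fiber $F_n$ of $\Tot_nV^\bullet\to\Tot_{n-1}V^\bullet$ lies in $\sP_a$. Lemma~\ref{lem:P}(2) gives $\Hom(P[a],F_n[1])=0$, so all the maps
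\[
\Hom(P[a],\Tot_nV^\bullet)\to\Hom(P[a],\Tot_{n-1}V^\bullet)
\]
are surjective. By the Milnor sequence, $f$ lifts to a map $P[a]\to C^*(G,V)$.

By adjunction, $f$ underlies a map from the trivial representation on $P[a]$ to $V^\bullet$. The cone of this map has underlying motive $V/V_a$, which has the shorter filtration $(V_i/V_a)$. By induction the cone lies in the essential image, and hence so does $V^\bullet$.
\end{proof}

Theorem~\ref{thm:A} follows on taking for $\sH$ the class of all Chow motives, and the class of the $\Q(q)[2q]$. One may equally take the pure Artin-Tate motives, or the Chow motives of abelian type.

\begin{corollary}\label{cor:Fiber}
Let $S=\Spec k$ and take $M\in\DM^\un(X)$. If $x^*M=0$, then $M=0$. If $x^*M\in\DMT(k)$, then $M\in\DMT(X)$.
\end{corollary}

\begin{proof}
The functor $\Phi_A$ is fully faithful on $\DM^\un(X)$. In the first case $\Phi_A(M)=0$. In the second, $\Phi_A(M)\cong\Phi_A(M')$ for some $M'\in\DMT(X)$.
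\end{proof}

\section{The Tannaka group of Tate motives}

\subsection{Tate groups}
A {\em Tate group} is an affine group $H$ with $\sO(H)\in\sT$. We call an augmented algebra {\em Adams connected} if its augmentation ideal lies in $\sW^1$. We call a Tate group $H$ Adams connected if $\bar\sO(H)\in\sW^1$. The next result is the usual bar-cobar duality for connected objects.

\begin{proposition}\label{prop:Koszul}
1. If $R$ is an Adams connected algebra, then $\Omega R$ is an Adams connected Tate group and $\eta_R$ is an isomorphism.

2. If $H$ is an Adams connected Tate group, then $C^*(H)$ is Adams connected and the natural map $u:H\to\Omega C^*(H)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $J$ be the augmentation ideal of $R$. The first claim in (1) follows from \eqref{eqn:Bar}. The bar construction shows that $J^{\otimes_Rn}\in\sW^n$, so the second follows from \eqref{eqn:Adams} and lemma~\ref{lem:Tower}(1).

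For (2), put $R=C^*(H)$. By \eqref{eqn:Layers}, lemma~\ref{lem:Tower}(2) applies with $c=1$ to the tower $\fib(\Tot_n\sO(H^\bullet)\to\one)$, so $R$ is Adams connected. We have $C^*(u)\circ\eta_R=\id_R$, so $C^*(u)$ is an isomorphism by (1).

Let $D$ be the fiber of the map $g:\bar\sO(\Omega R)\to\bar\sO(H)$ induced by $u$. Then $D\in\sW^1$. Suppose that $D\in\sW^c$. The fiber of $g^{\otimes n}$ then lies in $\sW^{c+n-1}$. Let $T_n$ be the fiber of the map induced by $u$ on $\Tot_n$. By \eqref{eqn:Layers}, $T_1=D[-1]$ and $\fib(T_{n+1}\to T_n)\in\sW^{c+n}$. Also $\varprojlim_nT_n=0$. Lemma~\ref{lem:Tower}(2), applied to the tower $\fib(T_{n+1}\to T_1)$, shows that its limit $D[-2]$ lies in $\sW^{c+1}$. By induction $D\in\bigcap_c\sW^c=0$, so $u$ is an isomorphism.
\end{proof}

Let $t:\DM(S)\to\sT$ be the right adjoint of the inclusion. Since the inclusion is a tensor functor, $t$ also gives the right adjoint on algebras. By duality, $t(N\otimes V)\cong tN\otimes V$ for $V\in\DMT(S)$. Note that $tN\in\sW^1$ if and only if
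\begin{equation}\label{eqn:Pos}
\Hom(\Q(j)[i],N)=0\qquad\text{for all } j\ge0\text{ and } i\in\Z .
\end{equation}
The motives $N$ satisfying \eqref{eqn:Pos} form a localizing subcategory.

\begin{lemma}\label{lem:Core}
For each Tate group $H$ there is a homomorphism $H^-\to H$, with $H^-$ an Adams connected Tate group, having the following property. If $G$ is an affine group such that all the algebras $t\sO(G^n)$ are Adams connected, then $\Map(G,H^-)\simeq\Map(G,H)$.
\end{lemma}

\begin{proof}
Among the augmented algebras in $\sT$, the Adams connected ones are the local objects for the maps $\Sym(\Q(j)[i])\to\one$ with $j\ge0$ and $i\in\Z$. Their inclusion therefore has a left adjoint $L$ \cite[proposition~5.5.4.15]{HTT}. They include $\one$ and are closed under tensor products. Since these are the finite coproducts of augmented algebras, $L\one=\one$ and $L(R\otimes R')\cong LR\otimes LR'$.

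A cosimplicial algebra which is $\one$ in degree $0$ has a unique augmentation. We may thus apply $L$ to $\sO(H^\bullet)$, and the result is an Adams connected Tate group $H^-$. For $G$ as in the statement,
\begin{align*}
\Map(G,H)&\simeq\Map(\sO(H^\bullet),t\sO(G^\bullet))\\
&\simeq\Map(L\sO(H^\bullet),t\sO(G^\bullet))\simeq\Map(G,H^-).\qedhere
\end{align*}
\end{proof}

\subsection{The derived kernel}
We return to $X$ and $A=h(X)$. The algebra $tA$ is augmented by $t(x)$.

\begin{lemma}\label{lem:Conn}
The algebra $tA$ and the algebras $t\sO((\Omega_xX)^n)$ are Adams connected.
\end{lemma}

\begin{proof}
For $m\ge1$, the fiber power $X^m$ is regular and connected. By (M3), the cone of $\one\to h(X^m)=A^{\otimes m}$ satisfies \eqref{eqn:Pos}, and hence so does its summand $I^{\otimes m}$. The case $m=1$ gives the claim for $tA$. By \eqref{eqn:Bar}, the augmentation ideal of $\sO(\Omega_xX)^{\otimes n}$ lies in the localizing subcategory generated by the $I^{\otimes m}$ with $m\ge1$, so it too satisfies \eqref{eqn:Pos}.
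\end{proof}

Let $\Mod_\sT(tA)$ be the category of $tA$-modules in $\sT$. Extension of scalars gives a tensor functor $\Mod_\sT(tA)\to\Mod(A)\subset\DM(X)$. It sends the compact generators $tA(q)$ to the $\Q_X(q)$, and it is fully faithful on their shifts by the definition of $t$. Therefore
\begin{equation}\label{eqn:TateMod}
\Mod_\sT(tA)\simeq\sT(X),
\end{equation}
and under this equivalence $x^*=\one\otimes_{tA}-$.

\begin{definition}
The {\em derived kernel} is the Tate group $\K_x:=\Omega(tA)$. We let $\rho:\Omega_xX\to\K_x$ be the homomorphism induced by $tA\to A$.
\end{definition}

\begin{remark}
For an algebra $R$ in $\sT$, the space $\Map(\sO(\K_x),R)$ is the loop space of $\Map(tA,R)$ at the point $tA\to\one\to R$. By \eqref{eqn:TateMod} and \cite[corollary~4.8.5.21]{HA}, it is the space of $\sT$-linear tensor automorphisms of $R\otimes x^*:\sT(X)\to\Mod_\sT(R)$. This is the description of $\K_x$ given in the introduction. The algebra $tA$ plays the role of the cycle algebra of \cite{EL}, and $\sO(\K_x)$ that of the relative bar construction.
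\end{remark}

\begin{proposition}\label{prop:KRep}
The functor $\Phi_{tA}$ gives an equivalence $\DMT(X)\simeq\Rep(\K_x;\DMT(S))$.
\end{proposition}

\begin{proof}
It is fully faithful by lemma~\ref{lem:Conn}, proposition~\ref{prop:Koszul}(1) and lemma~\ref{lem:FF}. Let $V^\bullet$ be a representation with $0\ne V\in\DMT(S)$, and let $a$ be minimal with $W_aV\ne0$. Then $V\in\sW^a$, so for $n\ge1$ the objects \eqref{eqn:Layers} lie in $\sW^{a+1}$. Hence $W_aV\to V$ lifts to $C^*(\K_x,V)$, and so underlies a map from the trivial representation on $W_aV$ to $V^\bullet$. The cone has underlying motive $W^{>a}V$. Induction on the length of the weight filtration shows that $V^\bullet$ lies in the essential image.
\end{proof}

\subsection{The comparison theorem}
\begin{theorem}\label{thm:Hull}
Let $X$ be admissible over $S$, with base-point $x$.

1. For every Tate group $H$, composition with $\rho$ is an equivalence
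\[
\Map(\K_x,H)\simeq\Map(\Omega_xX,H).
\]

2. The map $\rho$ is an isomorphism if and only if $h(X)\in\DMT(S)$.
\end{theorem}

\begin{proof}
By lemma~\ref{lem:Conn} and proposition~\ref{prop:Koszul}(1), lemma~\ref{lem:Core} applies to both $\Omega_xX$ and $\K_x$. So in (1) we may assume that $H$ is Adams connected. By proposition~\ref{prop:Koszul}(2), we then have $H=\Omega R$ for an augmented algebra $R$ in $\sT$.

Theorem~\ref{thm:Conv} and proposition~\ref{prop:Koszul}(1) identify $C^*(\rho):C^*(\K_x)\to C^*(\Omega_xX)$ with $tA\to A$. By \eqref{eqn:Adj}, the map in (1) becomes
\[
\Map_\aug(R,tA)\to\Map_\aug(R,A),
\]
which is an equivalence because $R\in\sT$.

If $h(X)\in\DMT(S)$, then $tA=A$ and $\rho$ is an isomorphism. Conversely, if $\rho$ is an isomorphism, then so is $C^*(\rho)$, and $A\in\sT$. Since $A$ is dualizable and $\one$ is compact, $A$ is compact. Hence $A\in\DMT(S)$.
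\end{proof}

\subsection{The fundamental exact sequence}
Suppose now that $X$ satisfies the Beilinson-Soul\'e vanishing conjectures, that is, $H^i(X,\Q(q))=0$ for $i\le0$ and $q>0$. Then so does $S$, because $x$ splits the unit $\one\to A$.

By \cite[theorem~1.4 and proposition~2.1]{Le}, the categories $\DMT(X)$ and $\DMT(S)$ carry bounded $t$-structures. Their hearts $\MT(X)$ and $\MT(S)$ consist of the iterated extensions of the $\Q(q)$, and are Tannakian with fiber functor $\gr^W_*$. The $t$-structures extend to the ind-categories $\sT(X)$ and $\sT$, where the tensor product is $t$-exact. An {\em affine group scheme in $\MT(S)$} is a Tate group $H$ with $\sO(H)$ in the heart, or equivalently a commutative Hopf algebra in ind-$\MT(S)$.

The functors $p^*$ and $x^*$ preserve colimits and the objects $\Q(q)$. They are therefore $t$-exact and compatible with $\gr^W_*$. This gives the exact sequence of Tannaka groups
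\[
1\to K\to G(\MT(X))\xrightarrow{p_*}G(\MT(S))\to1,
\]
split by $x_*$. As in \cite[section~6.6]{EL}, let $K_x$ be the affine group scheme in $\MT(S)$ given by $K$ with the conjugation action of $G(\MT(S))$.

\begin{theorem}\label{thm:Classical}
Let $X$ be admissible over $S$, with base-point $x$, and suppose that $X$ satisfies the Beilinson-Soul\'e vanishing conjectures.

1. $H^i(\sO(\K_x))=0$ for $i<0$, and $K_x\cong\Spec H^0(\sO(\K_x))$.

2. For every affine group scheme $H$ in $\MT(S)$, the homomorphism $\Omega_xX\to\K_x\to K_x$ induces an equivalence $\Hom(K_x,H)\simeq\Map(\Omega_xX,H)$.

3. $\MT(X)\simeq\Rep(\Omega_xX;\MT(S))$.

4. If $h(X)\in\DMT(S)$, then $K_x\cong\pi_1^\mot(X,x):=\Spec H^0(\sO(\Omega_xX))$.
\end{theorem}

\begin{proof}
On $\DMT(X)$ the functor $x^*$ is $t$-exact and conservative. So $M$ lies in $\MT(X)$ if and only if $x^*M$ lies in $\MT(S)$, and (3) follows from theorem~\ref{thm:Rep}. In the same way, proposition~\ref{prop:KRep} gives $\MT(X)\simeq\Rep(\K_x;\MT(S))$.

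Under \eqref{eqn:TateMod}, the right adjoint $r$ of $x^*:\sT(X)\to\sT$ is restriction of scalars along $tA\to\one$, and $\sO(\K_x)=x^*r(\one)$. Since $x^*$ is $t$-exact, $r$ is left $t$-exact. This proves the vanishing in (1). By the K\"unneth formula,
\[
\tau_{\le0}\sO(\K_x^n)=H^0(\sO(\K_x))^{\otimes n}.
\]
Thus $\tau_{\le0}\sO(\K_x^\bullet)$ is an affine group scheme $K'$ in $\MT(S)$, with a homomorphism $\K_x\to K'$. The functor $\tau_{\le0}$ is right adjoint to the inclusion of a tensor subcategory, so
\begin{equation}\label{eqn:Trunc}
\Hom(K',H)\simeq\Map(\K_x,H)
\end{equation}
for every affine group scheme $H$ in $\MT(S)$.

For any affine group $G$, the category $\Rep(G;\MT(S))$ is the limit over $[n]$ of the categories of modules of the form $\sO(G^n)\otimes V$ with $V\in\MT(S)$. The space of maps from $\sO(G^n)\otimes V$ to $\sO(G^n)\otimes V'$ is $\Map(V,\sO(G^n)\otimes V')$. For both $G=\K_x$ and $G=K'$, this space is the discrete set $\Hom(V,\sO(K')^{\otimes n}\otimes V')$. Hence
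\[
\MT(X)\simeq\Rep(\K_x;\MT(S))\simeq\Rep(K';\MT(S)),
\]
and the last category is the ordinary category of $\sO(K')$-comodules in $\MT(S)$. These are the finite dimensional representations of $\gr^W_*(K')\rtimes G(\MT(S))$. Under this tensor equivalence, $x^*$ forgets the action of $K'$, and $p^*$ gives the trivial action. By Tannaka duality, $G(\MT(X))\cong\gr^W_*(K')\rtimes G(\MT(S))$, compatibly with the projection and the section. Thus $K_x\cong K'$, which completes (1).

Finally, (2) follows from \eqref{eqn:Trunc} and theorem~\ref{thm:Hull}(1), and (4) follows from (1) and theorem~\ref{thm:Hull}(2).
\end{proof}

Theorems~\ref{thm:Hull} and \ref{thm:Classical} together give theorem~\ref{thm:B}. We end with the projective line, where the Tate hull is an ordinary quotient. Let $\MAT(k)$ be the Tannakian category of mixed Artin-Tate motives over a number field $k$ \cite{DG,Wi}. It is the heart of a $t$-structure on the triangulated Artin-Tate motives, and its full subcategory $\MT(k)$ is closed under subquotients.

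\begin{corollary}
Let $k$ be a number field, let $Z\subset\P^1_k$ be a non-empty finite set of closed points, and let $x$ be a base-point of $X=\P^1_k\setminus Z$, for instance a rational or tangential one. Then $\Omega_xX$ is an affine group scheme $\pi_1^\mot(X,x)$ in $\MAT(k)$, and $K_x$ is its largest quotient in $\MT(k)$. If $Z\subset\P^1(k)$, then $K_x\cong\pi_1^\mot(X,x)$.
\end{corollary}

\begin{proof}
By the Gysin triangle, $I[1]$ is a summand of $h(Z)(-1)$. Borel's theorem \cite{Bor}, applied to $k$ and to the residue fields of $Z$, shows that $X$ satisfies the Beilinson-Soul\'e vanishing conjectures. By \eqref{eqn:Bar}, $\sO(\Omega_xX)$ lies in ind-$\MAT(k)$.

By theorem~\ref{thm:Classical}(2), the map $\pi_1^\mot(X,x)\to K_x$ is universal among homomorphisms to affine group schemes in $\MT(k)$. Its image is such a group scheme, so the identity of $K_x$ factors through the image, and the map is surjective. The last assertion is theorem~\ref{thm:Classical}(4).
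\end{proof}

\end{document}
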